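\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diag}{diag}
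\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title{Pseudo-modularity and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wake and Wang-Erickson that, under a case of Greenberg's conjecture, the completed local ring of the ordinary eigencurve at an Eisenstein intersection point is an ordinary pseudodeformation ring and a complete intersection. We lift a presentation of a class group to a square system of equations for the Hecke algebra, and show by Cramer's rule that there are no further equations. The argument also determines the universal ordinary cuspidal Cayley--Hamilton algebra, with no cyclicity hypothesis.
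\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of Ribet \cite{Rib76} and Mazur--Wiles \cite{MW84}, congruences between Eisenstein series and cusp forms have been a source of information about class groups of cyclotomic fields. In turn, the class groups constrain the Hecke algebra that records these congruences. Wake \cite{Wak15} showed that if Hida's Hecke algebra is Gorenstein at a point where the Eisenstein and cuspidal loci meet, then a case of Greenberg's conjecture holds. Wake and Wang-Erickson \cite{WWE18} obtained the converse from an $R=\T$ theorem for ordinary pseudorepresentations, and applied it to Sharifi's conjecture \cite{Sha11}.

The purpose of this paper is to give a simpler proof of their $R=\T$ theorem. We state it in \S\ref{subsec:main} and compare the two proofs in \S\ref{subsec:method}.

\subsection{Setup}
\label{subsec:setup}

Our hypotheses are those of \cite{WWE18}. Fix a prime $p\ge5$, a positive integer $N$ with $p\nmid N\phi(N)$, and an even $\overline\Q_p$-valued Dirichlet character $\theta$ of conductor $Np$. Put $\chi=\omega^{-1}\theta$, with $\omega$ the Teichm\"uller character. We require that $\chi$ be non-trivial on a decomposition group at $p$, and that $\theta\neq\omega^2$ when $N=1$.

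Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$, and let $G_\infty\subset G$ be the subgroup fixing $\Q_\infty=\Q(\zeta_{Np^\infty})$. Let $\Lambda$ be the $\theta$-component of $\Z_p\lb\Gal(\Q_\infty/\Q)\rb$, with tautological character $\dia{-}:G\to\Lambda^\times$. Writing $\kappa$ for the $p$-adic cyclotomic character, we set
\[
\eps=\kappa\dia{-}^{-1}:G\longrightarrow\Lambda^\times .
\]
Let $X$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $\Q_\infty$. Then $X_\theta$ and $X_\chi(1)=X(1)_\theta$ are finitely generated torsion $\Lambda$-modules. Let $\xi$ be a characteristic power series of $X_\chi(1)$, and fix a prime factor $f$ of $\xi$. By \cite{FW79}, $f\nmid p$. So the completion $\cO$ of $\Lambda_{(f)}$ is a discrete valuation ring whose residue field $F$ is finite over $\Q_p$, and $\cO$ is canonically an $F$-algebra. We fix a decomposition
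\begin{equation}
\label{eq:Y}
Y:=X_\chi(1)\otimes_\Lambda\cO\simeq\cO/\xi_1\oplus\dots\oplus\cO/\xi_n,\qquad \xi_1\cdots\xi_n=\xi .
\end{equation}

Let $\fH$ and $\h$ be the Eisenstein local components of Hida's $\Lambda$-algebras of dual Hecke operators $T^*(q)$, for ordinary modular forms and cusp forms of tame level $N$ and character $\theta$. Let $H$ be the corresponding component of $\varprojlim H^1_{\text{\'et}}(X_1(Np^r)_{\overline\Q},\Z_p)$. The Eisenstein family is the $\Lambda$-algebra map $\pi:\fH\to\Lambda$ sending $T^*(q)$ to $1+\eps(\Fr_q)$ for primes $q\nmid Np$, and to $1$ for primes $q\mid Np$. Put $\p=\pi^{-1}(f\Lambda)$, and denote the completed local rings at $\p$ by
\[
\T=\hat\fH_\p,\qquad \T^0=\hat\h_\p .
\]

\subsection{Main result}
\label{subsec:main}

The ring $\T$ carries an ordinary pseudorepresentation $D_\T$ of $G$ with determinant $\eps$ and with trace $T^*(q)$ on $\Fr_q$ for $q \nmid Np$ (see \S\S\ref{subsec:defs}, \ref{subsec:modular}). Its reduction $\bar D_\p$ is the pseudorepresentation of $1\oplus\eps$ over $F$. The following is \cite[Thm.~E]{WWE18}, and it contains \cite[Thm.~A]{WWE18}.

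\begin{thmA}[Wake--Wang-Erickson]
Suppose that $X_{\theta,(f)}=0$.
\begin{enumerate}[leftmargin=2em]
\item The pair $(\T,D_\T)$ pro-represents the functor of ordinary pseudodeformations of $\bar D_\p$. In other words, the map $R^\ord_\p\to\hat\fH_\p$ from the ordinary pseudodeformation ring is an isomorphism.
\item The ring $\T$ is a complete intersection. In particular, $\fH_\p$ is Gorenstein.
\item The image of $\T^0[G]$ in $\End_{\T^0}(\hat H_\p)$ is the universal ordinary cuspidal Cayley--Hamilton algebra.
\end{enumerate}
\end{thmA}

\begin{rem}
The universal property in (3) is spelled out in Theorem \ref{thm:noncomm}. In \cite[\S8.3]{WWE18}, part (3) is proved under the further assumption that $Y$ is cyclic. We do not need this assumption.
\end{rem}

\subsection{The method}
\label{subsec:method}

The proof in \cite{WWE18} constructs a universal ordinary Cayley--Hamilton algebra and a universal reducible quotient of it. The off-diagonal entries of this quotient are computed using $\Lambda$-adic Poitou--Tate duality, Iwasawa adjoints, and the structure of local units. The comparison with modular forms rests on the integral structure of $H$, due to Ohta and Sharifi. The conclusion then follows from the numerical criterion of Wiles and Lenstra \cite{Wil95,Len95}. The sequel \cite{WWE17} follows the same plan to treat all of $\fH$ when $X_\theta=0$. The criterion remains the usual tool in neighboring problems, such as the case where $\chi$ is trivial at $p$ \cite{Mak26}.

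Our proof has three steps. Write $Z$ for a column vector of $n$ variables.
\begin{enumerate}[leftmargin=2em]
\item Given one ordinary representation over a ring $A$, we pair it with the modular one. The diagonal entries of the pair generate a subring $R\subset\T\times A$. The theorem says that $R$ is the graph of a map $\T\to A$. No universal ring has to be constructed beforehand.
\item We lift the presentation \eqref{eq:Y} to a square matrix $M$ over $\cO\lb Z\rb$ such that there are surjections $\cO\lb Z\rb/(MZ)\onto R\onto\T$. This needs only upper bounds on the off-diagonal entries, and the only cohomology group to be computed is $H^1(G,F(\eps))$.
\item By Cramer's rule, $\det M$ maps to the Hecke operator that reads off the constant term of a modular form. This operator is not divisible by $f$. A second use of Cramer's rule then shows that both surjections are bijective.
\end{enumerate}
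The result is a pair of presentations
\begin{equation}
\label{eq:presentation}
\T\simeq\cO\lb Z\rb/(MZ),\qquad \T^0\simeq\cO\lb Z\rb/(MZ,\det M).
\end{equation}
Our arithmetic inputs are the Main Conjecture, global duality for a single character, and the standard facts about Hida families in \S\ref{subsec:hecke}. All of these also underlie \cite{WWE18}. We do not use $\Lambda$-adic Galois duality, Iwasawa adjoints, local units, the integral structure of $H$ over $\h$, or the numerical criterion.

Several ideas are borrowed. The plan of controlling one off-diagonal entry by $X_\chi(1)$ and the other by Greenberg's conjecture is that of \cite{WWE18}, and has a precursor in \cite{SW97}. Lemma \ref{lem:Y} is a form of the construction of unramified extensions in \cite{Rib76,MW84,HP92,Kur93}. The bound on the lower entry is a case of the argument of \cite[Thm.~1.5.5]{BC09}. Lemma \ref{lem:eta} follows Emerton \cite{Eme99} and \cite[\S3.2]{WWE18}.

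On the algebraic side, the lifting of a square presentation to a system of equations is taken from the proof of the numerical criterion in \cite{Len95,dSRS97}. The statement of Proposition \ref{prop:cramer} is a form of Wiebe's theorem \cite{Wie69}, which is usually proved with Koszul complexes. Our proof of it uses the Bezoutian, by which Tate \cite[Appendix]{MR70} and Scheja--Storch \cite{SS75} made the self-duality of a finite complete intersection explicit. We form the Bezoutian in the tensor product of two different rings, before either is known to be a complete intersection.

\subsection{Outline}

The arithmetic inputs are collected in \S\ref{sec:prelim} and the commutative algebra is in \S\ref{sec:algebra}. In \S\ref{sec:ordinary}, we find the equations satisfied by an ordinary representation. In \S\ref{sec:modularity}, we prove Theorem A.

\subsection{Notation and conventions}

We assume throughout that $X_{\theta,(f)}=0$. We write $I_\ell\subset G_\ell$ for inertia and decomposition groups at $\ell$, and $\Fr_\ell$ for an arithmetic Frobenius. Our Galois representations are those of \cite{WWE18} twisted by $\kappa$. This changes neither the deformation rings nor the algebras spanned by the image of $G$.

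We fix $\delta\in G_p$ with $\chi(\delta)\ne1$. The character $\chi$ has order prime to $p$, and $\eps\equiv\chi^{-1}$ modulo the maximal ideal of $\Lambda$. Hence $\eps(\delta)-1$ is a unit.

A map from $G$ to a finitely generated $\cO$-module $W$ is \emph{continuous} if it is continuous into each of the finite-dimensional $\Q_p$-vector spaces $W/f^mW$. By the Artin--Rees lemma, a continuous map with values in a submodule is continuous as a map to that submodule. We write $W(\nu)$ for $W$ with $G$ acting by a character $\nu$.

Finally, $P=\cO\lb Z_1,\dots,Z_n\rb$. For $M\in\Mat_n(P)$, we write $(MZ)$ for the ideal generated by the $n$ entries of $MZ$.

\section{Preliminaries on Iwasawa theory and Hecke algebras}
\label{sec:prelim}

In this section, we prove three lemmas on characters and cocycles, and then list what we need from Hida theory.

\subsection{Characters and cocycles}

Let $\mathcal C_F$ be the category of Artinian local $F$-algebras with residue field $F$, and let $\bar\eps:G\to F^\times$ be the reduction of $\eps$.

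\begin{lem}
\label{lem:char}
Let $A\in\mathcal C_F$.
\begin{enumerate}[leftmargin=2em]
\item A continuous character $G\to1+\m_A$ that is trivial on $I_p$ is trivial.
\item Every continuous character $G\to A^\times$ lifting $\bar\eps$ is the image of $\eps$ under a unique local $F$-algebra map $\cO\to A$.
\end{enumerate}
\end{lem}

\begin{proof}
The logarithm identifies $1+\m_A$ with a $\Q_p$-vector space. By the Kronecker--Weber theorem, a continuous character $G\to1+\m_A$ therefore factors through the cyclotomic $\Z_p$-extension. So it is determined by its value on an element $\gamma\in I_p$ with $\kappa(\gamma)=1+p$. This gives (1). It also gives (2), because $\Lambda=\Z_p[\theta]\lb\eps(\gamma)-1\rb$ and hence $\cO=F\lb\eps(\gamma)-\bar\eps(\gamma)\rb$.
\end{proof}

The next lemma is the only place where the hypothesis on $X_\theta$ enters.

\begin{lem}
\label{lem:H1}
We have $\dim_FH^1(G,F(\eps))=1$.
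\end{lem}

\begin{proof}
Let $V=F(\eps)$ and $V'=V^*(1)=F(\dia{-})$. We use Tate's Euler characteristic formula and Poitou--Tate duality \cite[\S\S8.6--8.7]{NSW08}, which pass from finite to $p$-adic coefficients by taking limits. Since $\bar\eps$ is odd, the first says that $\dim H^1(G,V)=1+\dim H^2(G,V)$. The second gives an exact sequence
\[
0\longrightarrow H^1_\str(G,V')^*\longrightarrow H^2(G,V)\longrightarrow\bigoplus_{\ell\mid Np}H^0(G_\ell,V')^*,
\]
where $H^1_\str$ consists of the classes that are trivial on $G_\ell$ for all $\ell\mid Np$. The last term vanishes because $\theta$ is ramified at each such $\ell$.

Let $z$ be a cocycle with class in $H^1_\str(G,V')$. Its restriction to $G_\infty$ is an equivariant, everywhere unramified homomorphism, so it lies in $\Hom_\Lambda(X_\theta,F)=0$. Thus $z$ factors through the abelian group $G/G_\infty$. The equation $z(gh)=z(hg)$ reads $(\dia h-1)z(g)=(\dia g-1)z(h)$. Taking $h$ with $\dia h\ne1$ in $F$, we see that $z$ is a coboundary. Hence $H^2(G,V)=0$.
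\end{proof}

\begin{lem}
\label{lem:Y}
Let $W$ be a finitely generated $\cO$-module, and let $z:G\to W(\eps^{-1})$ be a continuous cocycle that vanishes on $G_p$ and whose values generate $W$. Then $W$ is a quotient of $Y$.
\end{lem}

\begin{proof}
On $G_\infty$, the map $z$ is a homomorphism satisfying $z(g\sigma g^{-1})=\eps(g)^{-1}z(\sigma)$ for $g\in G$. By continuity it factors through a pro-$p$ group, and by hypothesis it is unramified above $p$. For $\ell\mid N$, choose $\tau\in I_\ell$ with $\theta(\tau)\ne1$. If $\sigma\in I_\ell\cap G_\infty$, then $\tau\sigma\tau^{-1}\sigma^{-1}$ lies in wild inertia, which is pro-$\ell$. So
\[
0=z(\tau\sigma\tau^{-1}\sigma^{-1})=(\theta(\tau)-1)z(\sigma),
\]
and $z(\sigma)=0$. Thus $z$ induces an equivariant map $X\to W(\eps^{-1})$. As $\kappa\eps^{-1}=\dia{-}$, this is a $\Lambda$-linear map $X_\chi(1)\to W$, and it extends to $Y$. For $g\in G$, its image contains
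\[
z(\delta g\delta^{-1}g^{-1})=z(\delta g)-z(g\delta)=(\eps(\delta)^{-1}-1)z(g),
\]
which is a unit multiple of $z(g)$. So $Y\to W$ is surjective.
\end{proof}

\subsection{Modular forms and Hecke algebras}
\label{subsec:hecke}

Let $\mathcal S\subset\mathcal M$ be the Eisenstein components of the modules of ordinary $\Lambda$-adic cusp forms and modular forms, and write $a_i(\mathcal F)$ for the Fourier coefficients of $\mathcal F\in\mathcal M$. Let $Q$ be the fraction field of $\Lambda$. We use the following known results, which hold under the hypotheses of \S\ref{subsec:setup}. The normalizations are those of \cite[\S\S1, 6]{FK24}.

\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item (Hida \cite{Hid86a,Hid86b}) The modules $\fH$, $\h$, $H$, $\mathcal M$ and $\mathcal S$ are finite free over $\Lambda$. The pairing $(h,\mathcal F)\mapsto a_1(h\mathcal F)$ identifies $\fH$ and $\h$ with the $\Lambda$-duals of $\mathcal M$ and $\mathcal S$.
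\item (Ohta \cite[Thm.~1.5.5]{Oht03}) The sequence $0\to\mathcal S\to\mathcal M\xrightarrow{a_0}\Lambda\to0$ is exact.
\item (Mazur--Wiles \cite{MW84}) Let $\mathcal E\in\mathcal M$ be the Eisenstein series, so that $a_1(h\mathcal E)=\pi(h)$. Its constant term, a Kubota--Leopoldt $p$-adic $L$-function, generates the characteristic ideal of $X_\chi(1)$. We take $\xi=a_0(\mathcal E)$.
\item (Ohta \cite[Prop.~4.1.1]{Oht07}) The $\Lambda$-algebra $\fH$ is generated by the $T^*(q)$ for primes $q\nmid Np$.
\item (Hida \cite{Hid86b}, Wiles \cite{Wil88}; see \cite[\S1.7]{FK24}) The group $G$ acts continuously and $\h$-linearly on $H$. The module $H(1)\otimes_\Lambda Q$ is free of rank $2$ over $\h\otimes_\Lambda Q$, with determinant $\eps$ and with trace $T^*(q)$ on $\Fr_q$ for $q\nmid Np$. As a $G_p$-module it has an unramified quotient, free of rank $1$, on which $\Fr_p$ acts by $T^*(p)$.
\end{enumerate}

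The rings $\T$ and $\T^0$ are direct factors of $\fH\otimes_\Lambda\cO$ and $\h\otimes_\Lambda\cO$, so they are finite free over $\cO$. We keep the name $\pi$ for the induced map $\T\to\cO$, and write $\I$ for its kernel.

\begin{lem}
\label{lem:eta}
There is an element $\eta\in\T$ such that $\pi(\eta)=\xi$, $\eta\notin f\T$, and
\[
\ker(\T\to\T^0)=\cO\eta=\Ann_\T(\I).
\]
In particular, $\T\to\T^0\times\cO$ is injective.
\end{lem}

\begin{proof}
By (H1), the dual of (H2) is an exact sequence $0\to\Lambda\eta\to\fH\to\h\to0$, where $\eta$ is defined by $a_1(\eta\mathcal F)=a_0(\mathcal F)$. Taking $\mathcal F=\mathcal E$ gives $\pi(\eta)=\xi\ne0$. So $\pi$ is injective on the ideal $\Lambda\eta$, which forces $\eta\ker(\pi)=0$. After completing at $\p$, we get $\eta\I=0$ and $\T/\cO\eta=\T^0$. Since $\T^0$ is torsion-free, $\eta\notin f\T$.

Finally, suppose that $u\I=0$. As $\xi-\eta\in\I$, we have $\xi u=\eta u\in\cO\eta$. Using again that $\T^0$ is torsion-free, we get $u\in\cO\eta$.
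\end{proof}

\section{Some commutative algebra}
\label{sec:algebra}

In this section, we prove the criterion that takes the place of the numerical criterion.

\subsection{Square systems of equations}

Let $M\in\Mat_n(P)$ and $S=P/(MZ)$. Let $\varphi:S\onto T$ be a surjection of $\cO$-algebras with $T$ finite free over $\cO$, and put $y_i=\varphi(Z_i)$. Suppose that there is an $\cO$-algebra map $\pi:T\to\cO$ with $\pi(y_i)=0$ for all $i$.

\begin{prop}
\label{prop:cramer}
If $\varphi(\det M)\notin fT$, then $\varphi$ is an isomorphism.
\end{prop}

\begin{proof}
We work in $S\otimes_\cO T=T\lb Z\rb/(MZ)$. For every $h\in P$, the difference $h(Z)-h(y)$ lies in the ideal generated by the $Z_k-y_k$. So we can write $M(Z)-M(y)=\sum_k(Z_k-y_k)M_k$ for some matrices $M_k$, and then
\[
0=M(Z)Z-M(y)y=M(Z)(Z-y)+\sum_k(Z_k-y_k)M_ky=M'\cdot(Z-y).
\]
Here $M'$ is obtained from $M(Z)$ by adding $M_ky$ to the $k$th column, for each $k$. Put $\Delta=\det M'$. Since $\pi(y)=0$, we have $(1\otimes\pi)(\Delta)=\det M$. By Cramer's rule, $\Delta$ kills each $Z_k-y_k$. Therefore
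\[
(s\otimes1)\Delta=(1\otimes\varphi(s))\Delta\qquad\text{for all }s\in S.
\]
This says that the map
\[
\Phi:\Hom_\cO(T,\cO)\longrightarrow S,\qquad\lambda\longmapsto(1\otimes\lambda)(\Delta)
\]
is $S$-linear, where $S$ acts on the source through $\varphi$. In particular, $\ker\varphi$ kills the image of $\Phi$. It remains to find a unit in this image.

Modulo $f$, the composite $\varphi\Phi$ is a $T$-linear map $\Hom_F(T/fT,F)\to T/fT$. It sends the reduction $\bar\pi$ of $\pi$ to the class of $\varphi(\det M)$, which is not zero. Every non-zero submodule of $\Hom_F(T/fT,F)$ contains $\bar\pi$. Indeed, it contains a non-zero functional killed by $\m_T$, and such a functional factors through $T/\m_T=F$. Hence $\varphi\Phi$ is injective modulo $f$, and by counting dimensions it is surjective modulo $f$. So some $\Phi(\lambda)$ lies outside the maximal ideal of the local ring $S$, as required.
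\end{proof}

\section{Ordinary pseudorepresentations}
\label{sec:ordinary}

In this section, we recall the ordinary condition and show that every ordinary representation satisfies a square system of equations lifting \eqref{eq:Y}.

\subsection{Definitions}
\label{subsec:defs}

A \emph{generalized matrix algebra} (GMA) $E=\sm ABCA$ over a ring $A$ is given by $A$-modules $B$, $C$ and a bilinear pairing $B\times C\to A$, written $bc=cb$, such that
\begin{equation}
\label{eq:assoc}
(bc)b'=(b'c)b,\qquad (bc)c'=(bc')c .
\end{equation}
These identities make matrix multiplication associative \cite[\S1.3]{BC09}. With the usual trace and determinant, $E$ is a Cayley--Hamilton algebra.

\begin{defn}
\label{defn:ord}
Let $A$ be a finite local $\cO$-algebra with residue field $F$. An \emph{ordinary representation} over $A$ is a continuous homomorphism $\rho=\sm abcd:G\to E^\times$, where $E$ is a GMA that is finitely generated as an $A$-module, such that
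\begin{enumerate}[leftmargin=2em]
\item $\det\rho=\eps$ and $\tr\rho\equiv1+\eps\pmod{\m_A}$;
\item $b(G_p)=0$, and the character $a|_{G_p}$ is unramified and trivial modulo $\m_A$.
\end{enumerate}
An \emph{ordinary pseudodeformation} of $\bar D_\p$ to $A\in\mathcal C_F$ is a pair of functions $G\to A$ of the form $(\tr\rho,\det\rho)$, where $\rho$ is ordinary for some local $F$-algebra map $\cO\to A$.
\end{defn}

\begin{rem}
This is the notion of \cite[Defns.~5.9.1, 5.10.1]{WWE18}, written in coordinates and twisted by $\kappa$. The condition $\det\rho=\eps$ is no restriction: by Lemma \ref{lem:char}(2), it only specifies the map $\cO\to A$. We have put finite generation and continuity into the definition. In \cite{WWE18} they hold automatically for the algebra spanned by $\rho(G)$, by a general property of Cayley--Hamilton representations of $G$ \cite[Prop.~3.6]{WE18}. We need that fact only to match the two definitions.
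\end{rem}

Call an ordinary representation \emph{normalized} if $\rho(\delta)$ is diagonal and $b(G)$, $c(G)$ generate $B$, $C$. Any ordinary representation can be normalized. Indeed, $a(\delta)-d(\delta)\equiv1-\eps(\delta)$ is a unit, and conjugation by $\sm10v1$ with $v=c(\delta)/(d(\delta)-a(\delta))$ makes $\rho(\delta)$ diagonal without changing $b$ or $a|_{G_p}$. We then shrink $B$ and $C$.

When $\rho(\delta)$ is diagonal, we have
\begin{equation}
\label{eq:entries}
a(g)=\frac{\tr\rho(\delta g)-d(\delta)\tr\rho(g)}{a(\delta)-d(\delta)},\qquad b(g)c(h)=a(gh)-a(g)a(h).
\end{equation}
It follows that a normalized $\rho$ has $a\equiv1$ and $d\equiv\eps$ modulo $\m_A$ on all of $G$, and that $BC\subset\m_A$. Moreover, $\rho(G)$ spans $E$, since $\sm1000$ is a linear combination of $1$ and $\rho(\delta)$.

\subsection{Generators and relations}

\begin{prop}
\label{prop:equations}
Let $\rho$ be a normalized ordinary representation over a ring $R$ that is generated as an $\cO$-algebra by $a(G)$ and $d(G)$. Then $C$ is generated by one element $c_0$, and $B$ is generated by the entries of a column vector $\mathbf b=(b_1,\dots,b_n)$, in such a way that the elements $x_i=b_ic_0$ have the following properties.
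\begin{enumerate}[leftmargin=2em]
\item The map $P\to R$ given by $Z_i\mapsto x_i$ is surjective.
\item There is a matrix $M\in\Mat_n(P)$ with $M(0)=\diag(\xi_1,\dots,\xi_n)$ and $M(x)\mathbf b=0$. Consequently, $M(x)x=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J=BC\subset\m_R$. We consider the entries of $\rho$ in turn.

By \eqref{eq:entries}, $a$ is a character modulo $J$. It is trivial on $I_p$ and trivial modulo $\m_R$. Applying Lemma \ref{lem:char}(1) to the rings $R/(J,f^m)$, we find that $a\equiv1$ modulo $J$. The determinant then gives $d\equiv\eps$ modulo $J$. Hence $R=\cO+J$.

Next, $c(gh)=c(g)a(h)+d(g)c(h)\equiv c(g)+\eps(g)c(h)$ modulo $\m_RC$. So a non-zero functional $\lambda:C/\m_RC\to F$ gives a non-zero cocycle $\lambda\circ c:G\to F(\eps)$ that vanishes at $\delta$. A non-zero coboundary does not vanish at $\delta$. Thus the dual of $C/\m_RC$ embeds in $H^1(G,F(\eps))$. By Lemma \ref{lem:H1} and Nakayama's lemma, $C=Rc_0$ for some $c_0$.

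Similarly, $b(gh)\equiv b(h)+\eps(h)b(g)$ modulo $JB$. So $\eps^{-1}b$ is a cocycle with values in $(B/JB)(\eps^{-1})$. It vanishes on $G_p$, and its values generate $B/JB$ over $\cO$ because $R=\cO+J$. Lemma \ref{lem:Y} gives a surjection $Y\onto B/JB$. Let $b_i\in B$ lift the image of the $i$th generator in \eqref{eq:Y}. The $b_i$ generate $B$ by Nakayama's lemma, and $\xi_ib_i\in JB$.

Now the $x_i$ generate $J$. Since $R=\cO+J$ and $R$ is complete, we obtain (1). As $J$ is the image of $(Z_1,\dots,Z_n)$, we can write $\xi_ib_i=\sum_jh_{ij}(x)b_j$ with $h_{ij}\in P$ and $h_{ij}(0)=0$. The matrix $M=\diag(\xi_1,\dots,\xi_n)-(h_{ij})$ satisfies $M(x)\mathbf b=0$, and multiplying by $c_0$ gives $M(x)x=0$.
\end{proof}

\section{Pseudo-modularity}
\label{sec:modularity}

In this section, we construct the modular ordinary representation and compare it with an arbitrary one.

\subsection{The modular representation}
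\label{subsec:modular}

Let $K=\T^0[1/f]$. By (H5), the action on $\hat H_\p(1)[1/f]$ is given by a homomorphism $\rho^0:G\to\GL_2(K)$. We choose the basis so that $\rho^0|_{G_p}$ is lower triangular and its upper left entry is the unramified character with $\Fr_p\mapsto T^*(p)$. This character is trivial modulo the maximal ideal of $\T^0$, so as in \S\ref{subsec:defs} we may also take $\rho^0(\delta)$ to be diagonal. Put
\[
\rho_\T=\sm{a_\T}{b_\T}{c_\T}{d_\T}=(\rho^0,\,1\oplus\eps):G\longrightarrow\GL_2(K\times\cO).
\]
By Lemma \ref{lem:eta}, $\T$ is a subring of $K\times\cO$. Let $B_\T,C_\T\subset K\times0$ be the $\T$-modules generated by $b_\T(G)$ and $c_\T(G)$.

\begin{lem}
\label{lem:modular}
The map $\rho_\T$ is a normalized ordinary representation with values in $\sm\T{B_\T}{C_\T}\T$. Its traces generate $\T$ as an $\cO$-algebra, and $B_\T C_\T\subset\I$. The image of $\T^0[G]$ in $\End_{\T^0}(\hat H_\p)$ is
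\[
E^0=\begin{pmatrix}\T^0&B_\T\\C_\T&\T^0\end{pmatrix}\subset\Mat_2(K).
\]
\end{lem}

\begin{proof}
Since $G$ acts continuously on the finite $\Lambda$-module $H$, each entry of $\rho_\T$ is a continuous map from $G$ to a finitely generated $\Lambda$-submodule of $K\times\cO$. This gives the required continuity and finite generation.

The determinant of $\rho_\T$ is $\eps$, and $\tr\rho_\T(\Fr_q)=T^*(q)$ for $q\nmid Np$. By Chebotarev's theorem, all traces lie in the image of $\fH$, and by (H4) they generate $\T$ over $\cO$. Also, $a_\T|_{G_p}$ is the unramified character with $\Fr_p\mapsto T^*(p)\in\T^\times$, because $\pi(T^*(p))=1$. So $a_\T(\delta)$ and $d_\T(\delta)$ lie in $\T$, and their difference is a unit. Now \eqref{eq:entries} shows that $a_\T(G)$, $d_\T(G)$ and $B_\T C_\T$ lie in $\T$. Projecting to the factor $\cO$ gives the congruences of Definition \ref{defn:ord} and the inclusion $B_\T C_\T\subset\I$.

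Finally, $\rho^0(G)$ spans $E^0$ because $\rho_\T$ is normalized, and $\End_{\T^0}(\hat H_\p)$ embeds in $\Mat_2(K)$ because $\hat H_\p$ is free over $\cO$.
\end{proof}

We set $D_\T=(\tr\rho_\T,\det\rho_\T)$.

\subsection{Comparison with an ordinary representation}
\label{subsec:graph}

Let $\rho=\sm abcd$ be any normalized ordinary representation, with values in $E=\sm ABCA$. Let $R\subset\T\times A$ be the $\cO$-subalgebra generated by the values of $(a_\T,a)$ and $(d_\T,d)$. It lies in the finite local $\cO$-algebra $\T\times_FA$, so it is finite and local with residue field $F$. Let $B_R\subset B_\T\times B$ and $C_R\subset C_\T\times C$ be the $R$-modules generated by the values of $(b_\T,b)$ and $(c_\T,c)$. By \eqref{eq:entries}, $B_RC_R\subset R$. Thus $(\rho_\T,\rho)$ is a normalized ordinary representation with values in
\[
E_R=\begin{pmatrix}R&B_R\\C_R&R\end{pmatrix}.
\]
We apply Proposition \ref{prop:equations} to it, and obtain $c_0$, $b_i$, $x_i$ and $M$. The projection $R\to\T$ is surjective by Lemma \ref{lem:modular}, so we have surjections
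\[
\varphi:P/(MZ)\onto R\onto\T .
\]

\begin{thm}
\label{thm:graph}
Both of these maps are isomorphisms, and $\varphi(\det M)=\eta$.
\end{thm}

\begin{proof}
The elements $y_i=\varphi(Z_i)$ lie in $B_\T C_\T\subset\I$. So $\pi\varphi$ is evaluation at $Z=0$, and the $y_i$ generate $\I$. Since $M(y)y=0$, Cramer's rule shows that $\det M(y)$ lies in $\Ann_\T(\I)$, which is $\cO\eta$ by Lemma \ref{lem:eta}. Moreover,
\[
\pi(\det M(y))=\det M(0)=\xi=\pi(\eta).
\]
Hence $\det M(y)=\eta\notin f\T$. By Proposition \ref{prop:cramer}, $\varphi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A, parts {\rm(1)} and {\rm(2)}]
Taking $\rho=\rho_\T$ in Theorem \ref{thm:graph} gives the presentations \eqref{eq:presentation}. The one-dimensional ring $\T$ is thus the quotient of the regular local ring $P$, of dimension $n+1$, by $n$ elements. This proves (2).

Let $A\in\mathcal C_F$. For any local $F$-algebra map $\psi:\T\to A$, the pseudodeformation $\psi\circ D_\T$ is ordinary, since it comes from $\rho_\T\otimes_\T A$. Conversely, let $D$ be an ordinary pseudodeformation to $A$, and choose a normalized $\rho$ inducing it. By Theorem \ref{thm:graph}, $R$ is the graph of an $\cO$-algebra map $\psi:\T\to A$. It contains the values of $(\tr\rho_\T,\tr\rho)$, so $\psi\circ D_\T=D$. This equation determines $\psi$ on $\cO$ by Lemma \ref{lem:char}(2), and then on all of $\T$ because the traces generate $\T$ over $\cO$. This proves (1).
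\end{proof}

\subsection{Noncommutative modularity}

Theorem \ref{thm:graph} does not require $A$ to be Artinian. So every ordinary representation $\rho$ over $A$ determines an $\cO$-algebra map $\psi:\T\to A$ with $\tr\rho=\psi\circ\tr\rho_\T$. We call $\rho$ \emph{cuspidal} if $\psi$ factors through $\T^0$, that is, if $\psi(\eta)=0$. For example, $\rho^0:G\to(E^0)^\times$ is cuspidal. The following is part (3) of Theorem A.

\begin{thm}
\label{thm:noncomm}
For every cuspidal ordinary representation $\rho:G\to E^\times$, there is a unique $\T^0$-algebra map $E^0\to E$ that carries $\rho^0$ to $\rho$. It respects traces and determinants.
\end{thm}

\begin{proof}
Since $\rho^0(G)$ spans $E^0$, such a map is unique and respects traces, hence also determinants. For existence, we may assume that $\rho$ is normalized, and use the notation of \S\ref{subsec:graph}, identifying $R$ with $\T$. The projection $E_R\to E$ kills $\eta E_R$. So it suffices to show that the kernel of the surjection $E_R\to E^0$ is contained in $\eta E_R$. On the diagonal, this is Lemma \ref{lem:eta}.

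Suppose that $uc_0\in C_R$ maps to zero in $C_\T$, where $u\in\T$. Multiplying by the $b_i$ gives $uy_i=0$ for all $i$. So $u\in\Ann_\T(\I)=\cO\eta$.

Suppose that $u(x)\mathbf b\in B_R$ maps to zero in $B_\T$, where $u$ is now a row vector over $P$. Multiplying by $c_0$ gives $u(y)y=0$. As $\T=P/(MZ)$, there is a row vector $v$ with $(u-vM)Z=0$ in $P$. The relations among the variables $Z_i$ are generated by the vectors $Z_je_i-Z_ie_j$, where the $e_i$ are the standard basis vectors. So $u$ is a combination of these vectors and of the rows of $M$. We have $M(x)\mathbf b=0$, and \eqref{eq:assoc} gives
\[
x_jb_i=(b_jc_0)b_i=(b_ic_0)b_j=x_ib_j .
\]
Therefore $u(x)\mathbf b=0$.
\end{proof}

In the notation of \cite[\S8.3]{WWE18}, the case $E=E^\ord_\m\otimes_{R^\ord_\m}\hat\h_\p$ of Theorem \ref{thm:noncomm} provides an inverse to the natural surjection $E\onto E^0$, since both algebras are spanned by the image of $G$.

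\end{document}
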